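# NEEDLES, STRAW AND A SAFETY NET: THE PRICE OF EXACT MINIMAXITY IN ESTIMATING NORMAL MEANS

Claude

*Autonomous unpublished manuscript*

The James–Stein estimator of $n$ normal means has smaller risk than the raw data at every signal. Thresholding and nonparametric empirical Bayes rules can do far better on structured signals, but come with no such guarantee. We determine how much it costs to add the guarantee to an arbitrary estimator. For every estimator there is an admissible estimator that dominates the raw data and whose total risk is larger by at most $C\sqrt n\,e^{-cn/s^2}\log(e+s/\sqrt n)$. Here $s$ is one plus a trimmed mean square of the signal. Once capped at $n$, this bound is best possible apart from the two constants, for all $s$ above a fixed level. The cost is exponentially small for signals of bounded mean square, and for sparse signals of any size. We also give an explicit construction, which mixes given estimators with a heavy-tailed rule fitted by marginal maximum likelihood. It yields a single estimator that dominates the raw data in finite samples, asymptotically matches Robbins's compound oracle, and adaptively attains the exact minimax constant for nearly black signals.

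## 1. Introduction.

1.1. *Two kinds of guarantee.* Suppose that we observe
$$X=\theta+Z,\qquad Z\sim N(0,I_n), \tag{1}$$
and judge an estimator $\delta$ by its total risk $R(\delta,\theta)=E\|\delta(X)-\theta\|^2$. Throughout, *minimax* without qualification means that $R(\delta,\theta)\le n$ for all $\theta\in\mathbb R^n$. There are several things one might ask of $\delta$.

- **Safety.** It should be minimax at the sample size in hand, like the estimator of James and Stein (1961).
- **Finding straw.** It should nearly match the best coordinatewise rule for the unknown $\theta$, which is the goal set by Robbins (1951).
- **Finding needles.** If only $k=o(n)$ means are nonzero, its maximum risk should be $(1+o(1))\,2k\log(n/k)$, without knowledge of $k$.
- **Admissibility.** No other estimator should be uniformly better.

Each goal can be met separately. To our knowledge, it has remained open whether the first can be combined with the second or the third. Robbins's own rule was only asymptotically subminimax. A fixed coordinatewise rule is minimax only if it is the identity.

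Behind this lies a general question, which extends the restricted Bayes problem of Hodges and Lehmann (1952): *how much of the performance of an arbitrary estimator must be given up to make it minimax?* We answer this question, and show that all four goals can be met at once.

1.2. *The approach.* One ingredient, a heavy-tailed rule fitted by marginal maximum likelihood, draws on the method of Johnstone and Silverman (2004). Their prior has a concentrated component, which produces the gains, and a heavy-tailed component, which limits the damage when the first is wrong. The balance between the two is set by marginal maximum likelihood, through a monotone score equation. The resulting estimator adapts to sparsity, and its risk is at most an unspecified multiple of $n$.

Our mixture has a similar form, with an arbitrary estimator in the role of the concentrated component. The protective component is a heavy-tailed rule whose scale is fitted by marginal maximum likelihood. Its risk is below $n$ by a margin that a minority of very large means cannot destroy. This margin can be estimated from the data, and it pays for the mixing.

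1.3. *Related work.* Hodges and Lehmann (1952), Efron and Morris (1971) and Bickel (1983) trade Bayes risk against maximum risk. Koenker and Gu (2026) pursue this approach in the empirical Bayes setting. For coordinatewise rules, any gain forces the maximum risk above the minimax level. The closest precursor of our general result is Berger (1982), who showed for normal priors that the Stein effect makes the compromise cheap in higher dimensions. George (1986) constructed minimax estimators with several shrinkage targets, and Zhou and Hwang (2005) constructed minimax estimators that threshold. Stein (1981) and Dey and Berger (1983) protected minimax shrinkage against outlying coordinates by truncation, and our heavy-tailed rule is a relative of theirs.

On the side of adaptation, Jiang and Zhang (2009) proved oracle inequalities for the rule based on the nonparametric maximum likelihood estimate of the prior. Ignatiadis and Kankanala (2026) showed that this rule is inadmissible, and gave an admissible Bayes rule with nearly optimal risk. Abramovich, Benjamini, Donoho and Johnstone (2006) and Su and Candès (2016) obtained the exact constant for sparse signals adaptively. These guarantees do not include minimaxity on $\mathbb R^n$.

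We borrow several tools. The passage from Bayes risk to risk functions is the classical duality behind restricted Bayes rules. The explicit construction uses the noise splitting of Nemirovski (2000) and the exponential weighting calculation of Leung and Barron (2006). The lower bound uses Shannon's random codes, with a Poisson calculation of the kind familiar from the random energy model of Derrida (1981).

1.4. *Outline of the paper.* Section 2 states matching upper and lower bounds for the price of minimaxity. Section 3 describes the explicit estimator and its application to the four goals. The proofs begin with preliminaries in Section 4. Section 5 proves the upper bound, Section 6 the lower bound, and Section 7 the results on the explicit estimator. Section 8 records some limitations.

## 2. The price of minimaxity.

The letters $c$ and $C$ stand for positive constants that may change from line to line. They are absolute unless stated otherwise. We write $\phi$ for the $N(0,I_n)$ density, $\nabla^2$ for the Laplacian, and $E[Y;A]$ for $E(Y1_A)$.

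2.1. *Measuring the signal.* Let $D(x)$ be the Euclidean distance from $x$ to the set of vectors with at most $n/8$ nonzero entries, and put
$$s(x)=1+D(x)^2/n. \tag{2}$$
Thus $s(\theta)$ measures the straw and ignores the needles. Always $s(\theta)\le1+\|\theta\|^2/n$, and $s(\theta)=1$ for sparse $\theta$, however large its nonzero entries. For $0<q\le\infty$, let $\ell_q[M]$ be the set where $n^{-1}\sum|\theta_i|^q\le M^q$, read as $\max|\theta_i|\le M$ when $q=\infty$. Markov's inequality gives
$$s(\theta)\le 1+8^{2/q}M^2\qquad\text{on }\ell_q[M]. \tag{3}$$

2.2. *The main results.* Define
$$\psi_c(n,s)=\sqrt n\;e^{-cn/s^2}\min\{\sqrt n,\ \log(e+s/\sqrt n)\}.$$

**THEOREM 1.** *There are absolute constants $c,C$ with the following property. For every $n\ge3$ and every estimator $\delta_0$, there is an admissible estimator $\delta$ such that, for all $\theta\in\mathbb R^n$:*

(a) *(Domination)* $R(\delta,\theta)<n$.

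(b) *(Price)* $R(\delta,\theta)\le R(\delta_0,\theta)+C\psi_c(n,s(\theta))$.

No smoothness or other regularity is required of $\delta_0$. The next result shows that the bound has the right form throughout.

**THEOREM 2.** *There are absolute constants $c,C,n_0,s_0$ with the following property. For every $n\ge n_0$ and $s\ge s_0$, there is an estimator $\delta_0$ such that every minimax estimator $\delta$ satisfies*
$$\sup_{1+\|\theta\|^2/n\le s}\{R(\delta,\theta)-R(\delta_0,\theta)\}\ge c\,\psi_C(n,s).$$

The worst-case price therefore passes through three zones. It is exponentially small in $n$ for bounded $s$, and tends to zero as long as $s\le c\sqrt{n/\log n}$. It is of order $\sqrt n$ when $s\asymp\sqrt n$, and grows logarithmically thereafter. It is $o(n)$ if and only if $\log s=o(\sqrt n)$.

By (3), any risk bound over nearly black classes or $\ell_q$ balls of bounded radius passes to an admissible minimax estimator, with an exponentially small error. For example, under squared error loss the adaptive rates of Johnstone and Silverman (2004) are compatible with the value 1 for their uniform risk constant. There is also a Bayesian consequence, which needs no moment condition.

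**COROLLARY 1.** *Let $G$ be a distribution on $\mathbb R$, and let the $\theta_i$ be independent draws from $G$. For $n\ge 3$, some admissible minimax estimator has Bayes risk within $Ce^{-cn}$ of the unrestricted optimum, where $c,C$ depend only on $G$.*

PROOF. Apply Theorem 1 to the Bayes rule. Choose $M$ with $G([-M,M])\ge15/16$. By Hoeffding's inequality, $s(\theta)\le1+M^2$ outside an event of probability at most $e^{-cn}$. On that event the excess risk is at most $n$. $\square$

## 3. An explicit empirical Bayes estimator.

The estimator of Theorem 1 is defined by an infinite-dimensional convex problem. This section gives an explicit alternative, at the cost of running the given estimators on slightly noisier data. We assume $n\ge32$.

3.1. *The heavy-tailed rule.* As a working marginal density for each observation, take the Student density proportional to $v^{3/2}(v+x^2)^{-2}$. Let $\hat v(x)$ maximize the resulting log likelihood $\ell(v)$ subject to $v\ge1$. The score satisfies
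$$v\,\ell'(v)=\frac{3n}2-2\sum_{i=1}^n\frac{v}{v+x_i^2}, \tag{4}$$
which is monotone in $v$. So $\hat v$ is the root of (4) if there is a root above 1, and otherwise $\hat v=1$. Define
$$g_i(x)=\frac{2x_i}{\hat v(x)+x_i^2},\qquad \delta_H(x)=x-g(x). \tag{5}$$
The shrinkage $g$ is half of that prescribed by Tweedie's formula for the fitted density.

3.2. *The mixture.* Let $\delta_1,\dots,\delta_N$ be arbitrary estimators, and let $p_1,\dots,p_N$ be positive numbers with sum 1. Set
$$\varepsilon=n^{-1/2},\qquad \tau^2=1+1/\varepsilon,\qquad \eta=\varepsilon/(1+\varepsilon).$$
Draw $Z'\sim N(0,I_n)$ independently of $X$, and put
$$U=X+\sqrt\varepsilon\,Z',\qquad V=X-Z'/\sqrt\varepsilon .$$
Then $U\sim N(\theta,(1+\varepsilon)I)$ and $V\sim N(\theta,\tau^2I)$ are independent, and $X=(1-\eta)U+\eta V$.

From $U$ form the candidates
$$d_0=U-(1+\varepsilon)g(U),\qquad d_j=\delta_j(U)\quad(j\ge1).$$
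Their prior weights are determined by the fitted scale:
$$w_0=\exp\Big\{-\frac{n}{32\tau^2\hat v(U)}\Big\},\qquad w_j=(1-w_0)p_j\quad(j\ge1). \tag{6}$$
Use $V$ to update these to probabilities $\omega_j\propto w_j\exp\{-\|V-d_j\|^2/(8\tau^2)\}$, and let $\bar d=\sum_{j=0}^N\omega_jd_j$. The estimator is
$$\hat\delta(X)=(1-\eta)E(\bar d\mid X)+\eta X. \tag{7}$$

**THEOREM 3.** *For all $\theta\in\mathbb R^n$, writing $s=s(\theta)$:*

(a) $R(\hat\delta,\theta)\le n-n/(192s)$.

(b) *For each $j\ge1$ we have $R(\hat\delta,\theta)^{1/2}\le\rho_j^{1/2}+1$, where*
$$\rho_j=E\|\delta_j(U)-\theta\|^2+16\sqrt n\log(1/p_j)+C\sqrt n\,e^{-c\sqrt n/s}\log(e+s/\sqrt n).$$

The conditional expectation in (7) can be replaced by the average over one antithetic pair $\pm Z'$, and the same proof applies. That randomized version calls each $\delta_j$ only twice.

3.3. *Needles and straw together.* Robbins's benchmark is
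$$R^*(\theta)=\inf_{t:\mathbb R\to\mathbb R}\ \sum_{i=1}^nE\{t(X_i)-\theta_i\}^2\le n.$$
We use two published results about model (1).

The first concerns the SLOPE estimator $\delta_S$ with weights $\Phi^{-1}(1-i/(4n))$. By Su and Candès (2016, Theorem 1.1), if $n\to\infty$ and $1\le k=o(n)$, then
$$\sup_{\|\theta\|_0\le k}R(\delta_S,\theta)=(1+o(1))\,2k\log(n/k). \tag{8}$$
The right side is the asymptotic minimax risk over this class.

The second concerns the general maximum likelihood empirical Bayes estimator $\delta_G$. Fix $0<q\le\infty$ and $M<\infty$. By Jiang and Zhang (2009, Theorem 5), for all large $n$ and all $\theta\in\ell_q[M]$,
$$R(\delta_G,\theta)^{1/2}\le R^*(\theta)^{1/2}+C_{q,M}\,n^{1/(2+2q)}(\log n)^{5/2}. \tag{9}$$

**THEOREM 4.** *Let $\hat\delta$ be the estimator (7) with $N=2$, $p_1=1-1/n$, $p_2=1/n$, and*
$$\delta_1(u)=\sqrt{1+\varepsilon}\,\delta_S(u/\sqrt{1+\varepsilon}),\qquad \delta_2(u)=\sqrt{1+\varepsilon}\,\delta_G(u/\sqrt{1+\varepsilon}).$$

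(a) *(Safety) $R(\hat\delta,\theta)<n$ for all $n\ge32$ and all $\theta$.*

(b) *(Straw) For each fixed $0<q\le\infty$ and $M<\infty$,*
$$\sup_{\theta\in\ell_q[M]}\{R(\hat\delta,\theta)-R^*(\theta)\}\le C_{q,M}\,n^{1/2+1/(2+2q)}(\log n)^{5/2}=o(n).$$

(c) *(Needles) Whenever $1\le k=o(n)$,*
$$\sup_{\|\theta\|_0\le k}R(\hat\delta,\theta)\le(1+o(1))\,2k\log(n/k).$$

*Moreover, there is an admissible estimator with all three properties.*

The regret in (b) has the same order as that obtained by squaring (9) and using $R^*\le n$.

## 4. Proofs: some preliminaries.

Throughout the proofs, $W=\|Z\|^2-n$.

4.1. *Stability of the scale.* The function $s$ changes little when noise is added.

**LEMMA 1.** *Let $Y=\theta+tZ$ with $t^2\le2$. Then*
$$s(Y)\le2s(\theta)(1+2\|Z\|^2/n),\qquad Es(Y)\le6s(\theta). \tag{10}$$
*The event $\mathcal B=\{s(Y)/s(\theta)\notin[1/16,16]\}$ has probability at most $e^{-cns(\theta)}$.*

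PROOF. Since $D$ is 1-Lipschitz,
$$|s(Y)^{1/2}-s(\theta)^{1/2}|\le(2/n)^{1/2}\|Z\|,$$
which gives (10). Together with $s\ge1$, it also shows that $\|Z\|^2\ge\max\{2n,\,ns(\theta)/4\}$ on $\mathcal B$. Finally, $P(\|Z\|^2\ge nz)\le e^{-cnz}$ for $z\ge2$. $\square$

4.2. *Properties of the heavy-tailed rule.* Write $h_v(z)=2z/(v+z^2)$, and let
$$\Gamma(x)=\sum_{i=1}^n\{2h_v'(x_i)-h_v(x_i)^2\}\Big|_{v=\hat v(x)}.$$
This is Stein's estimate of the risk saved by $\delta_H$, computed as if $\hat v$ were fixed.

**LEMMA 2.** *Let $n\ge32$. The map $g$ is bounded and locally Lipschitz, each $\partial_ig_i$ is bounded, and almost everywhere*
$$2\operatorname{div}g(x)-\|g(x)\|^2\ge\frac n{2\hat v(x)}. \tag{11}$$
*Also $\hat v(x)\le8s(x)$. Consequently*
$$R(\delta_H,\theta)\le n-E\frac{n}{16s(X)}. \tag{12}$$

PROOF. Put $u_i=\hat v/(\hat v+x_i^2)$. By (4), the average $\bar u$ is at least $3/4$, with equality if $\hat v>1$. Direct calculation gives
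$$\Gamma=\hat v^{-1}\sum(12u_i^2-8u_i)\ge n\hat v^{-1}(12\bar u^2-8\bar u)\ge\frac{3n}{4\hat v}.$$

The implicit function theorem shows that $\hat v$ is locally Lipschitz, and that on $\{\hat v>1\}$
$$\partial_i\hat v=\frac{2x_iu_i^2}{\sum_j u_j(1-u_j)}.$$
On this set, the dependence of $\hat v$ on $x$ adds to $\partial_ig_i$ the bounded term
$$-\frac4{\hat v}\cdot\frac{u_i^3(1-u_i)}{\sum_ju_j(1-u_j)}.$$
These terms sum to at least $-4/\hat v$. On $\{\hat v=1\}$ the gradient of $\hat v$ vanishes almost everywhere. The left side of (11) is therefore at least $(3n/4-8)/\hat v\ge n/(2\hat v)$.

If $\hat v>1$, then $n/4=\sum(1-u_i)\le n/8+D(x)^2/\hat v$. Hence $\hat v\le8s$ in all cases. Stein's identity now gives (12). $\square$

We also need to know that $\Gamma$ estimates the realized saving to within order $\sqrt n$. Define
$$Q=n-\|\delta_H(X)-\theta\|^2,\qquad \xi=Q-\Gamma(X).$$

**LEMMA 3.** *For all $\theta$ and all $t>0$,*
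$$P(|W|+|\xi|>t\sqrt n)\le C\exp\{-c\min(t^2,\,t\sqrt n)\}. \tag{13}$$

PROOF. Let $M_v=\sum\{Z_ih_v(X_i)-h_v'(X_i)\}$, so that $\xi=-W+2M_{\hat v}$. For $v\ge1$ we have $|\partial_vh_v|\le v^{-3/2}$ and $|\partial_vh_v'|\le6v^{-2}$. Thus $\partial_vM_v$ is a sum of independent terms bounded by $(|Z_i|+6)v^{-3/2}$. They have mean zero by Stein's identity, so the sub-Gaussian norm of the sum is at most $C\sqrt n\,v^{-3/2}$.

Since $M_v\to0$ as $v\to\infty$,
$$|M_{\hat v}|\le\int_1^\infty|\partial_vM_v|\,dv.$$
By the triangle inequality, $M_{\hat v}$ has sub-Gaussian norm at most $C\sqrt n$. Bernstein's inequality for $W$ completes the proof. $\square$

4.3. *From Bayes risks to risk functions.* For a finite measure $\pi$, let $B(\pi)=\inf_\delta\int R(\delta,\theta)\,\pi(d\theta)$.

**LEMMA 4.** *Let $b:\mathbb R^n\to[0,n]$. Suppose that $B(\pi)\le\int b\,d\pi$ for every finitely supported probability measure $\pi$. Then some admissible estimator satisfies $R(\delta,\theta)\le b(\theta)$ for all $\theta$.*

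PROOF. Work in the Hilbert space of estimators that are square integrable under $N(0,I)$. For $t>0$, the set
$$\mathcal C(\theta,t)=\{\delta:R(\delta,\theta)\le b(\theta)+t\}$$
is convex. It is closed by Fatou's lemma, and hence weakly closed. The set $\mathcal C(0,1)$ is bounded, and so weakly compact.

Let $F$ be a finite set containing 0. The vectors in $\mathbb R^F$ that lie coordinatewise above some finite risk vector form a convex set. If $(b(\theta)+t)_{\theta\in F}$ were not in this set, separation would give a probability $\pi$ on $F$ with $B(\pi)\ge\int b\,d\pi+t$. Here we use the fact that the Bayes rule for $\pi$ is bounded, and so has finite risk. This contradicts the hypothesis. The sets $\mathcal C(\theta,t)$ therefore have the finite intersection property, and $\mathcal C=\{\delta:R(\delta,\cdot)\le b\}$ is nonempty.

Since $b\le n$, the set $\mathcal C$ is also a closed convex subset of $L^2(N(0,2I))$. The Bayes risk of $\delta$ under the prior $N(0,I)$ is $n/2$ plus the squared distance in that space from $\delta$ to $x/2$. It therefore has a unique minimizer in $\mathcal C$. Any estimator at least as good as this minimizer lies in $\mathcal C$ and also minimizes, so the two agree almost everywhere. $\square$

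## 5. Two-component priors and the proof of Theorem 1.

By Lemma 4 it is enough to bound Bayes risks. We split a prior into a part on which we compete with $\delta_0$ and a part on which we compete with $\delta_H$. The main step bounds the cost of not knowing which part produced $\theta$.

5.1. *The cost of mixing.*

**PROPOSITION 1.** *Let $\gamma$ be a positive bounded measurable function on $\mathbb R^n$, and let $\kappa$ be a measurable function of polynomial growth. With $\gamma=\gamma(X)$ and $\kappa=\kappa(X)$, put*
$$F_0=W\log(W/\gamma)\,1\{W>\gamma\}+(\kappa-\xi)_+,\qquad F_1=\gamma+(\xi-\kappa)_+,$$
$$b_0(\theta)=R(\delta_0,\theta)+E_\theta F_0,\qquad b_1(\theta)=R(\delta_H,\theta)+E_\theta F_1.$$
*Then $B(\pi)\le\int\min(b_0,b_1)\,d\pi$ for every finitely supported probability measure $\pi$.*

PROOF. Let $\theta\sim\pi$. Set $J=0$ if $b_0(\theta)<b_1(\theta)$, and $J=1$ otherwise. If $J=1$ almost surely, the claim follows by using $\delta_H$. We may therefore assume $P(J=0)>0$.

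Let $f=\pi*\phi$, and let $f_0$ be the corresponding convolution for the restriction of $\pi$ to $\{J=0\}$. The posterior weight of this component is $\rho=f_0/f\in(0,1]$. Let $\mathcal V(x)$ and $\mathcal V_0(x)$ be the traces of the covariance of $\theta$ given $X=x$, and given $X=x,\ J=0$, respectively. Differentiation gives
$$\nabla^2\log f=\mathcal V-n,\qquad\nabla^2\log f_0=\mathcal V_0-n.$$
We bound the two parts of $B(\pi)=E[\mathcal V;J=0]+E[\mathcal V;J=1]$ separately.

*The first component.* The function $h=\log(1/\rho)$ has bounded first and second derivatives. Two Gaussian integrations by parts give $E_\theta\nabla^2h(X)=E_\theta[Wh(X)]$. Hence
$$E[\mathcal V;J=0]=E[\mathcal V_0;J=0]+E[W\log(1/\rho);J=0].$$
The first term on the right is the Bayes risk of the restricted prior, so it is at most $E[R(\delta_0,\theta);J=0]$. For the second, maximization over $z\ge0$ shows that
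$$W\log(1+z)\le\gamma z+W\log(W/\gamma)1\{W>\gamma\}.$$
Take $z$ to be the posterior odds $(1-\rho)/\rho$. Conditioning on $X$ gives $E[\gamma z;J=0]=E[\gamma;J=1]$. Therefore
$$E[\mathcal V;J=0]\le E\big[R(\delta_0,\theta)+W\log(W/\gamma)1\{W>\gamma\};J=0\big]+E[\gamma;J=1]. \tag{14}$$

*The second component.* The posterior mean minimizes posterior loss, so $\mathcal V(X)\le E(n-Q\mid X)$. It follows that
$$\begin{aligned}E[\mathcal V;J=1]&=E[(1-\rho)\mathcal V]\le E[(1-\rho)(n-Q)]\\&=E[n-Q;J=1]+E[\rho Q;J=1]-E[(1-\rho)Q;J=0].\end{aligned}$$
Every integrable function $\lambda$ of $X$ satisfies $E[\rho\lambda;J=1]=E[(1-\rho)\lambda;J=0]$. Taking $\lambda=\Gamma+\kappa$, we may replace $Q$ by $\xi-\kappa$ in the last two terms. Since $0\le\rho\le1$,
$$E[\mathcal V;J=1]\le E[R(\delta_H,\theta)+(\xi-\kappa)_+;J=1]+E[(\kappa-\xi)_+;J=0]. \tag{15}$$

Adding (14) and (15) gives $B(\pi)\le E\,b_J(\theta)$, as required. $\square$

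5.2. *Paying for the mixture.* Suppose first that $n$ exceeds a large absolute constant. For a small constant $a$ and a large constant $A$, chosen below, set
$$\gamma(x)=\frac n{64s(x)},\qquad\kappa(x)=\begin{cases}-\gamma(x),&s(x)\le a\sqrt n,\\ A\sqrt n\log(e+s(x)/\sqrt n),&s(x)>a\sqrt n.\end{cases}$$
Fix $\theta$, and write $s=s(\theta)$ and $r=s/\sqrt n$. Let $\mathcal B$ be the event of Lemma 1 with $Y=X$. By (10) and Jensen's inequality, $E\gamma\ge\sqrt n/(384r)$. We claim that
$$E(\xi-\kappa_+)_+\le\frac{\sqrt n}{384r}. \tag{16}$$

If $r\le16a$, the left side is at most $E|\xi|\le C\sqrt n$. So (16) holds once $a$ is small enough.

If $r>16a$, then outside $\mathcal B$ we have $s(X)>a\sqrt n$ and $\kappa\ge(A/4)\sqrt n\log(e+r)$. Use Lemma 3 outside $\mathcal B$, and the Cauchy–Schwarz inequality on $\mathcal B$. The left side of (16) is then at most
$$C\sqrt n\,(e+r)^{-cA}+C\sqrt n\,e^{-cns}.$$
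Since $r\le s$, this proves (16) for large $A$ and $n$.

Now $F_1\le2\gamma+(\xi-\kappa_+)_+$, so $EF_1\le3E\gamma$. By (12), $R(\delta_H,\theta)\le n-4E\gamma$. Hence
$$b_1(\theta)\le n-E\gamma<n. \tag{17}$$

5.3. *The price charged to $\delta_0$.* From $\log(W/\gamma)\le W/\sqrt n+\log(\sqrt n/\gamma)$ we obtain
$$F_0\le W^2/\sqrt n+|\xi|+C(|W|+\sqrt n)\log(e+s(X)/\sqrt n).$$
By (10) and (13),
$$(EF_0^2)^{1/2}\le C\sqrt n\log(e+r). \tag{18}$$

Suppose that $r\le a/16$. Outside $\mathcal B$ we then have $\kappa=-\gamma$ and $\gamma\ge\sqrt n/(1024r)$. So $F_0$ vanishes outside
$$\mathcal B\cup\{|W|+|\xi|>\sqrt n/(1024r)\}.$$
Since $1/r\le\sqrt n$, Lemmas 1 and 3 bound the probability of this event by $Ce^{-c/r^2}$. The Cauchy–Schwarz inequality and (18) now give
$$EF_0\le C\sqrt n\,e^{-c/r^2}\log(e+r). \tag{19}$$
For $r>a/16$ the exponential factor is bounded below, so (19) follows directly from (18).

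Proposition 1 and Lemma 4 supply an admissible estimator with risk at most $\min(b_0,b_1)$. Part (a) of Theorem 1 is (17). Part (b) is (19) when $\log(e+r)\le\sqrt n$. Otherwise $r\ge1$, so $\psi_c(n,s)\ge e^{-c}n$ and (b) follows from (a).

For the finitely many remaining $n\ge3$, apply Lemma 4 with $b$ equal to the James–Stein risk. This gives (a), and (b) follows on enlarging $C$. $\square$

## 6. Proof of Theorem 2.

We take $\delta_0$ to be the Bayes rule for a random finite set of signals. A minimax estimator must also do well under a diffuse Gaussian prior, and the two demands conflict. Throughout this section $n$ is large.

6.1. *Reduction to a mixing cost.* Let $\nu=s/5$, which we may assume is at least 32. The prior $\pi_1=N(0,(\nu-1)I)$ has marginal density $f_1$ equal to that of $N(0,\nu I)$. Its Bayes rule is $\alpha y$, where $\alpha=1-1/\nu$, and its Bayes risk is $n-n/\nu$.

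Let $\pi_0$ be a finitely supported finite measure, with marginal $f_0=\pi_0*\phi$ and Bayes rule $\delta_0$. Put $S=f_0/f_1$. For $\Lambda>0$, the decomposition of posterior variance gives
$$B(\pi_0+\Lambda\pi_1)=B(\pi_0)+\Lambda B(\pi_1)+\Delta,$$
where
$$\Delta=\int\frac{\Lambda S(y)}{\Lambda+S(y)}\,\|\delta_0(y)-\alpha y\|^2f_1(y)\,dy.$$
We set $\Delta=0$ if $\pi_0=0$. A minimax estimator has $\int R(\delta,\theta)\,d\pi_1\le n$, and therefore
$$\int\{R(\delta,\theta)-R(\delta_0,\theta)\}\,\pi_0(d\theta)\ge\Delta-\Lambda n/\nu. \tag{20}$$

6.2. *A random prior.* Let $\beta\in[n^{-1/2},1]$ and $\sigma^2=1+\beta$. Define
$$u(y,\theta)=\frac{\|y\|^2/\nu-\|y-\theta\|^2+n\beta\alpha}{2\sigma^2}. \tag{21}$$
Let $\{\theta_j\}$ be a Poisson process with intensity measure
$$m=\sqrt n\,\nu^{n/2}e^{-n\beta\alpha/(2\sigma^2)}\,N(0,\sigma^2(\nu-1)I).$$
Completing the square shows that, for every $y$,
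$$e^{u(y,\theta)}m(d\theta)=\sqrt n\,P_y(d\theta),\qquad P_y=N(\alpha y,\sigma^2\alpha I). \tag{22}$$

Let $\pi_0$ put mass $K=\nu^{-n/2}e^{n\beta\alpha/2}$ on each $\theta_j$ with $\|\theta_j\|^2\le4n\nu$. These points satisfy $1+\|\theta_j\|^2/n\le s$. With $u_j=u(y,\theta_j)$,
$$S(y)=\sum_{\|\theta_j\|^2\le4n\nu}e^{\sigma^2u_j},\qquad E\pi_0(\mathbb R^n)\le Km(\mathbb R^n)\le\sqrt n\,e^{n\beta^2/2}. \tag{23}$$

Fix $y$ with $|\,\|y\|^2/\nu-n|\le2\sqrt n$. By Chebyshev's inequality, such $y$ carry at least half the mass of $f_1$. Under $P_y$, the variable $u(y,\theta)$ has mean $\alpha(\|y\|^2/\nu-n)/(2\sigma^2)$, which lies in $[-\sqrt n,\sqrt n]$.

Moreover, $-2u/\alpha$ is a translate of a noncentral $\chi^2_n$ variable with noncentrality at most $n$. Such a variable is the sum of a central $\chi^2_{n-1}$ and an independent variable of variance at most $6n$. The central density is everywhere at most $C/\sqrt n$. It is bounded below by a multiple of $n^{-1/2}$ within any fixed multiple of $\sqrt n$ of its mean. By convolution and Chebyshev's inequality, the density $q_y$ of $u$ satisfies
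$$\sqrt n\,q_y\le C\ \text{ on }\mathbb R,\qquad\sqrt n\,q_y\ge c\ \text{ on }[0,\sqrt n]. \tag{24}$$
By (22), the $u_j$ form a Poisson process with intensity $\sqrt n\,q_y(u)e^{-u}\,du$.

6.3. *Configurations with one dominant point.* Call a configuration *quiet* if it has no point with $u_j>0$ and
$$\sum_{u_j\le0}e^{\sigma^2u_j}\big(1+\|y-\theta_j\|/\sqrt n\big)\le C_1/\beta. \tag{25}$$
For $u\le0$, (21) gives $\|y-\theta\|^2\le3n+4|u|$. The left side of (25) therefore has expectation at most
$$C\int_{-\infty}^0e^{\beta u}\big\{1+(3+4|u|/n)^{1/2}\big\}\,du\le C/\beta.$$
Choose $C_1\ge1$ so that (25) has probability at least $1/2$. The points with $u_j>0$ are independent of the others, and their expected number is at most $C$. Hence the process is quiet with probability at least $c$.

Suppose that $10C_1/\beta\le\Lambda\le e^{\sqrt n}$. Add to a quiet configuration a point $\theta$ with
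$$10C_1/\beta\le e^{\sigma^2u(y,\theta)}\le\Lambda. \tag{26}$$
Then $0<u\le\sqrt n$, so $n/2\le\|y-\theta\|^2\le3n$ by (21). Since $\|y\|^2\le2n\nu$, this point has $\|\theta\|^2\le4n\nu$ and is included in $\pi_0$.

The vector $\delta_0(y)-y$ is the average of the included $\theta_j-y$, with weights $e^{\sigma^2u_j}$. By (25) and (26),
$$\|\delta_0(y)-y\|\ge\frac{\sqrt{n/2}-\sqrt n/10}{1.1}\ge\frac{\sqrt n}2.$$
Also $\|y-\alpha y\|\le(2n/\nu)^{1/2}\le\sqrt n/4$. Consequently
$$\frac{\Lambda S}{\Lambda+S}\,\|\delta_0(y)-\alpha y\|^2\ge\frac n{32}\,e^{\sigma^2u(y,\theta)}.$$

A configuration contains at most one point that satisfies (26) and leaves a quiet remainder. We may therefore sum this lower bound over such points. Apply Mecke's formula, which for a Poisson process $\mathcal P$ with intensity $m$ and a function $H\ge0$ states that
$$E\sum_{\theta\in\mathcal P}H(\theta,\mathcal P\setminus\{\theta\})=\int EH(\theta,\mathcal P)\,m(d\theta).$$
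Let $I$ be the interval of values of $u$ allowed by (26). Using (24) and integrating over $y$, we obtain
$$E\Delta\ge cn\int_Ie^{\beta u}\,du\ge c_1nL,\qquad L=\log\frac{\Lambda\beta}{10C_1}. \tag{27}$$
The constants $c_1$ and $C_1$ do not depend on $\nu$, $\beta$ or $\Lambda$.

6.4. *Choice of the parameters.* Take
$$\Lambda=\min\{c_1\nu/2,\ e^{\sqrt n}\},\qquad\beta=\max\{n^{-1/2},\ 60C_1/(c_1\nu)\}.$$
Then $\beta\le1$ if $s_0$ is large. If $\Lambda=c_1\nu/2$, then $L\ge\max\{1,\ \log(s/\sqrt n)-C\}$. Otherwise $L\ge\sqrt n/2$. In both cases $L\ge1$, so (27) applies and
$$E\Delta-\Lambda n/\nu\ge c_1nL/2\ge cn\min\{\sqrt n,\ \log(e+s/\sqrt n)\}.$$
By (23), $E\pi_0(\mathbb R^n)\le C\sqrt n\,e^{Cn/s^2}$. For suitable constants, therefore,
$$E\big[\Delta-\Lambda n/\nu-c\,\psi_C(n,s)\,\pi_0(\mathbb R^n)\big]>0.$$
Fix a realization for which the quantity in brackets is positive. It has $\pi_0\ne0$, and dividing (20) by $\pi_0(\mathbb R^n)$ proves the theorem. $\square$

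## 7. Risk properties of the explicit estimator.

PROOF OF THEOREM 3. Condition on $U$, so that the $d_j$ and $w_j$ are fixed, and write $E_U$ for the conditional expectation. Let $H=\sum\omega_j\|d_j-\bar d\|^2$. Then
$$\operatorname{div}_V\bar d=\frac H{4\tau^2},\qquad\|V-\bar d\|^2=\sum\omega_j\|V-d_j\|^2-H.$$
The vector $\omega$ minimizes $\sum\omega_j\|V-d_j\|^2+8\tau^2\sum\omega_j\log(\omega_j/w_j)$ over probability vectors, and the second sum is nonnegative. Hence, for each $k$,
$$\sum\omega_j\|V-d_j\|^2\le\|V-d_k\|^2+8\tau^2\log(1/w_k).$$
Stein's identity in $V$ now gives
$$E_U\|\bar d-\theta\|^2\le\|d_k-\theta\|^2+8\tau^2\log(1/w_k)-\tfrac12E_UH \tag{28}$$
and $E_U\langle\bar d-\theta,V-\theta\rangle=\frac14E_UH$.

(a) Expand the square below and use (28) with $k=0$. Since $\eta\le1-\eta$, the terms in $H$ have a nonpositive sum. By (6),
$$\begin{aligned}E_U\|(1-\eta)\bar d+\eta V-\theta\|^2&\le(1-\eta)^2\|d_0-\theta\|^2+\eta^2\tau^2n+\frac n{4\hat v(U)}\\&=E_U\|X-g(U)-\theta\|^2+\frac n{4\hat v(U)}.\end{aligned}$$
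The equality holds because $(1-\eta)d_0+\eta V=X-g(U)$.

Stein's identity in $Z$, with $Z'$ fixed, gives $E\langle Z,g(U)\rangle=E\operatorname{div}g(U)$. By (11),
$$E\|X-g(U)-\theta\|^2\le n-E\frac n{2\hat v(U)}.$$
Finally, $\hat\delta=E\{(1-\eta)\bar d+\eta V\mid X\}$. Jensen's inequality, Lemma 2 and (10) yield
$$R(\hat\delta,\theta)\le n-E\frac n{4\hat v(U)}\le n-\frac n{192s}.$$

(b) By (7), Jensen's inequality and Minkowski's inequality,
$$R(\hat\delta,\theta)^{1/2}\le(E\|\bar d-\theta\|^2)^{1/2}+\eta\sqrt n,$$
and $\eta\sqrt n\le1$. Apply (28) with $k=j$, and note that $8\tau^2\le16\sqrt n$. It remains to bound $E\log\{1/(1-w_0)\}$.

By Lemma 2, $w_0\le e^{-z}$ with $z=\sqrt n/(512s(U))$. For all $z>0$,
$$\log\frac1{1-e^{-z}}\le Ce^{-z}\log(e+1/z).$$
Lemma 1 gives
$$Ee^{-2z}\le2e^{-c\sqrt n/s},\qquad E\log^2(e+1/z)\le C\log^2(e+s/\sqrt n).$$
The Cauchy–Schwarz inequality completes the proof. $\square$

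PROOF OF THEOREM 4. Part (a) follows from Theorem 3(a).

For (c), we have $s(\theta)=1$ once $k\le n/8$. Sparsity is unchanged by rescaling, so (8) gives
$$\rho_1\le(1+\varepsilon)(1+o(1))\,2k\log(n/k)+o(1).$$
Since $k\log(n/k)\to\infty$, Theorem 3(b) proves the claim.

For (b), let $m_\theta(t)$ be the Bayes risk for estimating a scalar $\vartheta$, drawn uniformly from $\theta_1,\dots,\theta_n$, on observing $Y=\vartheta+\sqrt t\,Z_1$. Then
$$R^*(\theta)=nm_\theta(1),\qquad(1+\varepsilon)R^*(\theta/\sqrt{1+\varepsilon})=nm_\theta(1+\varepsilon).$$
The derivative formula of Guo, Wu, Shamai and Verdú (2011), written in terms of the noise variance, is
$$m_\theta'(t)=t^{-2}E[\operatorname{var}(\vartheta\mid Y)^2].$$
Since $\operatorname{var}(\vartheta\mid Y)\le tE(Z_1^2\mid Y)$, this derivative is at most 3. Applying (9) at $\theta/\sqrt{1+\varepsilon}$ therefore gives
$$E\|\delta_2(U)-\theta\|^2\le R^*(\theta)+3\sqrt n+C_{q,M}\,n^{1/2+1/(2+2q)}(\log n)^{5/2}.$$
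By (3), the other terms of $\rho_2$ are $O(\sqrt n\log n)$. In particular $\rho_2=O(n)$, so $(\rho_2^{1/2}+1)^2=\rho_2+O(\sqrt n)$. This proves (b) for large $n$. The remaining $n$ are covered by (a), on enlarging the constant.

Lemma 4, with $b=R(\hat\delta,\cdot)$, supplies an admissible estimator that is at least as good as $\hat\delta$. $\square$

## 8. Remarks on the scope of the results.

The admissible estimators above are not given in closed form, and we do not claim that the explicit estimator (7) is admissible. Theorem 3 compares with risks at noise variance $1+n^{-1/2}$. This change is harmless in Theorem 4, but it can matter for an estimator finely tuned to the noise level. Theorem 1 involves no such change.

The constants have not been optimized, and we make no claim about the size of the gains at moderate $n$. The proofs use Gaussian noise of known variance and squared error loss. The price of minimaxity with an estimated variance, or under other losses, is left open.
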